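\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Degenerate Hamilton-Jacobi equations, loss of boundary data]{On degenerate viscous Hamilton-Jacobi equations with loss of boundary data: a sharp double logarithmic gradient estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal regularity near $\{x_d=0\}$ of Lipschitz solutions to $u_t+H(z,Du)-x_da_{ij}D_{ij}u=0$, for strictly convex Hamiltonians and H\"older continuous elliptic coefficients. The Dirichlet condition is imposed in the viscosity sense, so that it can be lost and recovered across a free boundary. We prove that the tangential gradient is continuous up to the boundary with modulus $1/\log\log(1/r)$, and that this modulus is optimal. At every boundary point, the solution is either differentiable or has a unique self-similar blow-up. The normal derivative and the time derivative can both jump.
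\end{abstract}

\keywords{Degenerate viscous Hamilton-Jacobi equations; generalized Dirichlet problem; state constraints; thin obstacle problem; optimal boundary regularity}

\maketitle

\section{Introduction}
\subsection{Settings}
Let $\bR^d_+=\{x=(x',x_d)\in\bR^d: x_d>0\}$, and write $z=(t,x)$. This paper concerns the behavior near $\{x_d=0\}$ of solutions to
\begin{equation}\label{main-eqn}
u_t+H(z,Du)-x_d\,a_{ij}(z)D_{ij}u=0 \quad\text{for } x_d>0
\end{equation}
with the boundary condition
\begin{equation}\label{main-bc}
u=0\quad\text{on } \{x_d=0\}\quad\text{in the viscosity sense}.
\end{equation}
The matrix $(a_{ij})$ is uniformly elliptic and H\"older continuous, and $H$ is strictly convex and coercive in the gradient. A model case is
\begin{equation}\label{model}
u_t+\lambda u+|Du|^k-x_d\Delta u=f(z),\qquad k>1 .
\end{equation}

Two features set this problem apart from the linear theory. First, when $H$ and $a_{ij}$ do not depend on $z$, the equation is invariant under $u\mapsto u(rz)/r$. Hence the Hamiltonian is as strong as the diffusion at every scale. Second, the boundary value is in general not attained. One only has $u\le0$ on $\{x_d=0\}$, and $u$ obeys a state constraint condition on the unknown set where $u<0$. Thus \eqref{main-eqn}-\eqref{main-bc} is a free boundary problem of thin obstacle type.

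Our main result (Theorem \ref{thm-mod}) is that every Lipschitz solution satisfies
\begin{equation}\label{show}
|D_{x'}u(z)-D_{x'}u(\tilde z)|\le \frac{N}{\log\log(1/|z-\tilde z|)}
\end{equation}
up to the boundary, and in particular across the free boundary. The right-hand side cannot be improved, already for \eqref{model} with $k=2$ and constant $f$ (Theorem \ref{thm-sharp}). Theorem \ref{thm-class} describes the two remaining derivatives $u_t$ and $D_du$, neither of which is continuous in general.

\subsection{Motivations and relevant literature}
Phan and Tran \cite{PT} developed a weighted Sobolev theory for linear equations whose diffusion vanishes like $x_d$. Their motivation was the equation $u_t+\lambda u+H(z,Du)-x_d\Delta u=0$. They pointed out that little is known about degenerate viscous Hamilton-Jacobi equations beyond Lipschitz continuity, and they raised the question of the optimal regularity near $\{x_d=0\}$. We answer this question for strictly convex Hamiltonians.

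Dong, Phan, and Tran \cite{DPT1,DPT2} extended the linear theory to the weights $x_d^\alpha$, $0<\alpha<2$. In \cite{DPT2}, it is applied to a class of Hamilton-Jacobi equations in which the Hamiltonian is a perturbation and the boundary value is attained. If the drift points strictly into the domain, no boundary condition is needed, and there are Schauder, Sobolev, and H\"older estimates; see \cite{DH,Koch,FP,DL}. Bellman equations under an invariance condition on the domain are studied in \cite{BCR,CCR}. These results do not apply here. The drift of the linearized equation is $D_pH(z,Du)$, and its normal component can vanish or jump from one sign to the other along the boundary.

State constraints go back to \cite{Soner,LL}. Lipschitz estimates for degenerate diffusions are in \cite{AT}. For uniformly parabolic equations with superquadratic Hamiltonians, the loss and recovery of boundary data are studied in \cite{BD,PS}; there they are caused by gradient blow-up, whereas our solutions stay Lipschitz. Another equation with the same critical scaling is $u_t+H(Du)+(-\Delta)^{1/2}u=0$, whose solutions are $C^{1,\alpha}$ by \cite{Sil}. For the parabolic Signorini problem, the spatial gradient is H\"older continuous and the time derivative can jump; see \cite{ACM,PZ} and the references there. We are not aware of an earlier result on the continuity of the gradient across the free boundary of \eqref{main-eqn}-\eqref{main-bc}.

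\smallskip
The double logarithm has the following heuristic explanation. When $u$ rises and meets the boundary value, a corner of slope $\ep$ can travel along the boundary with speed $1/\ep$. The diffusion transmits information at this speed only with weight $\exp(-N/\ep)$. By scale invariance, each dyadic scale removes about this fraction of the corner, so $\exp(N/\ep)$ scales are needed to remove all of it.

As in Caffarelli's work on the Signorini problem \cite{Caf}, our proof starts from a one-sided bound on tangential second differences. We then show that, at a suitable scale, the solution lies almost below a linear function whose drift does not point outward, and almost touches it. A quantitative strong maximum principle at the boundary concludes the argument. This principle uses the strict convexity of $H$, and it is false for the linearized equation when the normal drift vanishes. We also borrow the mollification of subsolutions of convex equations (see \cite{Kry}), the logarithmic kernel of Yamada and Watanabe \cite{YW}, and barriers in slanted tubes as in \cite{KS}.

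\medskip
Section \ref{sec-main} contains the assumptions and the main results. Tangential semiconcavity is proved in Section \ref{sec-sc}, and Section \ref{sec-frozen} treats equations with frozen coefficients. Theorems \ref{thm-mod} and \ref{thm-class} are proved in Section \ref{sec-proof}, and Theorem \ref{thm-sharp} in Section \ref{sec-sharp}. An approximation lemma is proved in Appendix \ref{app}.

\section{Definition of solutions and statements of main results}\label{sec-main}
\subsection{Assumptions and definition of solutions}
We write $z=(z',x_d)$ with $z'=(t,x')\in\bR^d$. A vector $z'$ is called tangential and is identified with $(z',0)$. Set $D_{z'}u=(u_t,D_{x'}u)$ and $\nabla u=(u_t,Du)$. In view of the scaling, we work in Euclidean half balls of $\bR^{d+1}$:
\[
Q_r^+(z_0)=\{|z-z_0|<r,\ x_d>0\},\qquad \Gamma_r(z_0)=\{|z-z_0|<r,\ x_d=0\}.
\]
The center is omitted when $z_0=0$. We denote by $B_r^+$ the half ball in $\bR^d_+$.

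Fix $\nu,\theta\in(0,1)$ and $m\ge2$. The matrix $a=(a_{ij})$ is symmetric, and on $\overline{Q_4^+}$
\begin{equation}\label{a-cond}
\nu|\xi|^2\le a_{ij}(z)\xi_i\xi_j\le\nu^{-1}|\xi|^2,\qquad |a(z)-a(\tilde z)|\le\nu^{-1}|z-\tilde z|^\theta .
\end{equation}
The function $H$ is continuous on $\overline{Q_4^+}\times\bR^d$, of class $C^1$ in $p$, and tends to $\infty$ as $|p|\to\infty$, uniformly in $z$. For each $R>0$ there is $K_R>0$ such that, for $|p|,|q|\le R$,
\begin{equation}\label{H-cond}
\begin{split}
&|H(z,p)-H(\tilde z,p)|\le K_R|z-\tilde z|^\theta,\\
&H(z,q)\ge H(z,p)+D_pH(z,p)\cdot(q-p)+K_R^{-1}|q-p|^m .
\end{split}
\end{equation}
These conditions hold for $H=|p|^k-f(z)$ with $k>1$, $f\in C^\theta$, and $m=\max\{2,k\}$. They are in force throughout the paper.

\begin{definition}\label{def}
A Lipschitz function $u$ on $\overline{Q_4^+}$ is a \emph{solution} of \eqref{main-eqn}-\eqref{main-bc} if it is a viscosity solution of \eqref{main-eqn} in $Q_4^+$, $u\le0$ on $\Gamma_4$, and the following \emph{state constraint condition} holds at every $z\in\Gamma_4$ with $u(z)<0$: if $\phi\in C^2$ and $u-\phi$ has a local minimum at $z$ relative to $\{x_d\ge0\}$, then
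\[
\phi_t(z)+H(z,D\phi(z))\ge0 .
\]
\end{definition}

This is the generalized Dirichlet condition of \cite[Section 7]{CIL}. Indeed, adding $Mx_d$ with $M$ large to a test function and using coercivity shows that the relaxed subsolution condition reduces to $u\le0$.

\subsection{Notations and statement of main results}
We let $L$ be the Lipschitz constant of $u$ with respect to $z$. Unless stated otherwise, $N$ denotes positive constants depending only on $d,\nu,\theta,H,L$. For a boundary point $z_0$ and $P=(P_0,P')\in\bR\times\bR^{d-1}$, let
\[
G_P(q)=P_0+H(z_0,(P',q)),\qquad q\in\bR .
\]
This function is strictly convex and coercive. When it has zeros, they are denoted by $p_-(P)\le p_+(P)$.

\begin{theorem}\label{thm-mod}
Let $d\ge2$, and let $u$ be a solution of \eqref{main-eqn}-\eqref{main-bc}. Then $D_{x'}u$ exists and is continuous on $\overline{Q_1^+}$, and \eqref{show} holds for all $z,\tilde z\in\overline{Q_1^+}$ with $0<|z-\tilde z|\le1/16$.
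\end{theorem}

\begin{theorem}\label{thm-class}
Let $d\ge1$, let $u$ be a solution of \eqref{main-eqn}-\eqref{main-bc}, and let $z_0\in\Gamma_1$. Exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $u$ is differentiable at $z_0$, $D_{z'}u$ is continuous at $z_0$, and
\[
D_du(z_0)\in\{p_-(P),p_+(P)\},\qquad\text{where } P=D_{z'}u(z_0).
\]
If $u(z_0)<0$, then $D_du(z_0)=p_-(P)$. If $u(z_0)<0$ or $D_du(z_0)=p_+(P)$, then $D_du$ is continuous at $z_0$.
\item We have $u(z_0)=0$, and $r^{-1}u(z_0+rz)$ converges locally uniformly as $r\to0^+$ to a function $V(t,x_d)$ that is positively homogeneous of degree one. For some $c>0$,
\[
V(t,0)=\min\{ct,0\},\qquad V(t,x_d)=ct+p_-(c,0)\,x_d\quad\text{for } t\le0 .
\]
\end{enumerate}
\end{theorem}

Continuity at $z_0$ refers to limits from $Q_4^+$. In case (ii) we call $z_0$ an \emph{impact point}.

\begin{theorem}\label{thm-sharp}
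Let $d\ge2$, $a_{ij}=\delta_{ij}$, and $H=|p|^2-2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $L,\beta_0>0$ with the following property. For each $\beta\in(0,\beta_0)$ there are an $L$-Lipschitz solution $u$ and points $z,\tilde z\in\Gamma_1$ such that
\[
|z-\tilde z|\le\exp\Big(-\exp\frac1{100\beta}\Big),\qquad |D_1u(z)-D_1u(\tilde z)|\ge\frac\beta2 .
\]
Hence Theorem \ref{thm-mod} fails for every modulus that is $o(1/\log\log(1/r))$.
\item There is a solution that is differentiable at every point of $\Gamma_4$, and whose normal derivative is discontinuous on $\Gamma_1$.
\item There is a solution with an impact point.
\end{enumerate}
\end{theorem}

\begin{remark} We comment on the scope of these results.
\begin{itemize}
\item[(i)] A term $\lambda u$ can be included in $H$, since $u$ is Lipschitz. The assumptions are also preserved when we subtract $C^3$ boundary data and flatten a $C^3$ boundary. So the results apply to the diffusion $\operatorname{dist}(x,\partial\Omega)\,a_{ij}D_{ij}$ in a $C^3$ domain $\Omega$. The pure state constraint problem is the case $u<0$.
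\item[(ii)] Lipschitz continuity is an assumption here, as it is the starting point of the question in \cite{PT}. For bounded stationary solutions of \eqref{model} with Lipschitz $f$, it follows from the interior estimate of \cite{AT}, rescaled to the balls of radius $x_d/2$. Stationary solutions have no impact points, so they are differentiable at every boundary point.
\item[(iii)] The diffusion is essential although it vanishes on the boundary. The function $u=-t-|x_1|$ solves $u_t+|Du|^2=0$ with the state constraint condition, and it has a shock on $\{x_d=0\}$.
\end{itemize}
\end{remark}

\section{Tangential semiconcavity}\label{sec-sc}
\subsection{Interior estimates and rescaling}
For a boundary point $z_0$ and $r>0$, let
\[
u_{z_0,r}(z)=r^{-1}\big(u(z_0+rz)-u(z_0)\big).
\]
This function is $L$-Lipschitz and solves \eqref{main-eqn} with the coefficients evaluated at $z_0+rz$. Near $\{x_d=1\}$, that equation is uniformly parabolic, and its first order term is bounded. The interior $C^{1,\alpha}$ estimate for viscosity solutions \cite{Wang} and the Schauder estimates \cite{Lie} show that $u$ is a classical solution in $Q_4^+$. They also give
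\begin{equation}\label{interior}
x_d|D^2u(z)|\le N,\qquad |\nabla u(z)-\nabla u(\tilde z)|\le N\Big(\frac{|z-\tilde z|}{x_d}\Big)^{\theta/2}
\end{equation}
for $z\in Q_3^+$ and $|z-\tilde z|\le x_d/8$.

For $z_0\in\overline{\Gamma_2}$, put $H_0=H(z_0,\cdot)$, $a^0=a(z_0)$, and
\[
\cF[v]=v_t+H_0(Dv)-x_da^0_{ij}D_{ij}v .
\]
Let $v=u_{z_0,r}$ and $\Lambda=-u(z_0)/r\ge0$, so that $v\le\Lambda$ on $\{x_d=0\}$. Let $r|z|<1$. By \eqref{a-cond}, \eqref{H-cond}, and \eqref{interior},
\begin{equation}\label{frozen}
|\cF[v](z)|\le N(r|z|)^\theta\quad\text{if } x_d>0 .
\end{equation}
Moreover, if $\phi\in C^2$ and $v-\phi$ has a local minimum at $z$ relative to $\{x_d\ge0\}$, then
\begin{equation}\label{test}
\cF[\phi](z)\ge-N(r|z|)^\theta,\quad\text{provided that } x_d>0\text{ or } v(z)<\Lambda .
\end{equation}
In \eqref{test}, $N$ also depends on a bound for $|D\phi(z)|$.

If $z_n\to z_0$ are boundary points and $r_n\to0$, then a subsequence of $u_{z_n,r_n}$ converges locally uniformly in $\{x_d\ge0\}$. The derivatives $\partial_t$, $D$, $D^2$ converge locally uniformly in $\{x_d>0\}$. The limit is called a \emph{blow-up}, and it solves $\cF[v]=0$. By the stability of viscosity solutions, it satisfies the state constraint condition for $\cF$ at all boundary points if $u(z_0)<0$, and in any case at those where $v<0$.

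\subsection{One-sided estimate of second differences}
The next lemma allows us to use interior subsolutions as test functions at the boundary. Its proof is in Appendix \ref{app}.

\begin{lemma}\label{lem-smooth}
Let $O$ be relatively open in $\{x_d\ge0\}$, and let $f\in C(O)$. Let $w$ be Lipschitz in $O$, and suppose that $|Dw|\le L$ and $\cF[w]\le f$ classically in $O\cap\{x_d>0\}$. Then, on each compact subset of $O$, $w$ is a uniform limit of functions $w_n$ that are smooth up to $\{x_d=0\}$ and satisfy $|Dw_n|\le L$ and $\cF[w_n]\le f+1/n$.
\end{lemma}

\begin{proposition}\label{prop-sc}
There is $\alpha=\alpha(m,\theta)\in(0,\theta]$ with the following property. For every $z\in Q_2^+\cup\Gamma_2$ there is $P\in\bR^d$ with $|P|\le L$ such that
\begin{equation}\label{sc}
u(z+h)\le u(z)+P\cdot h+N|h|^{1+\alpha}
\end{equation}
for all tangential $h$ with $z+h\in Q_2^+\cup\Gamma_2$. If $x_d>0$, then $P=D_{z'}u(z)$. In particular, blow-ups are concave in $z'$.
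\end{proposition}

\begin{proof}
It suffices to show that, for $z\in Q_2^+$ and small tangential $h$,
\begin{equation}\label{second}
u(z+h)+u(z-h)-2u(z)\le N|h|^{1+\alpha}.
\end{equation}
Indeed, \eqref{second} then holds for all $h$ with $z\pm h\in Q_2^+$ by Lipschitz continuity. It gives
\[
2^j\big(u(z+2^{-j}h)-u(z)\big)\le2^{j+1}\big(u(z+2^{-j-1}h)-u(z)\big)+N2^{-j\alpha}|h|^{1+\alpha}.
\]
Summing over $j\ge0$ yields \eqref{sc} for $x_d>0$, and a limit yields it for $x_d=0$.

Let $m'=m/(m-1)\in(1,2]$, $r=|h|^{m'/(m'+\theta)}$, and $\ep=|h|/r$. Then $\ep$ is a positive power of $|h|$, and $r^\theta=\ep^{m'}$. If $x_d\ge r$, then \eqref{second} follows from \eqref{interior}. Otherwise, let $v=u_{z_0,r}$ with $z_0=(z',0)$, and replace $h$ by $h/r=(h_0,h')$, which has length $\ep$. We need to prove that
\begin{equation}\label{goal}
v(h,s)+v(-h,s)-2v(0,s)\le N\ep^{m'},\qquad 0\le s\le1 .
\end{equation}
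We work in $C=[-1,1)\times\overline{B_R^+}$ with $R=\ep^{1-m'}$. Note that $rR=\ep r^{1-\theta}$ is small.

Fix a smooth function $\zeta(t)$ with $\zeta=0$ for $t\le-1$ and $\zeta=1$ for $t\ge0$. Regard $h'$ as a vector in $\bR^d$ with last component zero, and set
\[
\lambda_\pm=1\pm h_0\zeta'(t),\qquad T_\pm(t,x)=\big(t\pm h_0\zeta,\ \lambda_\pm x\pm\zeta h'\big),\qquad v_\pm=\lambda_\pm^{-1}\,v\circ T_\pm .
\]
Then $Dv_\pm=(Dv)\circ T_\pm$ and $x_dD^2v_\pm=(x_dD^2v)\circ T_\pm$. With $Y=h_0\zeta''x+\zeta'h'$,
\[
\partial_tv_\pm=v_t\circ T_\pm\pm\lambda_\pm^{-1}Y\cdot Dv_\pm\mp h_0\zeta''\lambda_\pm^{-2}\,v\circ T_\pm .
\]
Near $C$ we have $|v|\le N(1+|x|)$ and $|Y|+|v\circ T_\pm-v|\le N\ep(1+|x|)$. Hence, by \eqref{frozen},
\[
\cF[v_\pm]\le\pm\big(Y\cdot Dv_\pm-h_0\zeta''v\big)+N\ep^{m'}(1+|x|).
\]
Let $w=(v_++v_-)/2$. By \eqref{H-cond} and Young's inequality,
\begin{align*}
\cF[w]&\le\tfrac12|Y|\,|Dv_+-Dv_-|-N^{-1}|Dv_+-Dv_-|^m+N\ep^{m'}(1+|x|)\\
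&\le N\ep^{m'}(1+|x|^2)\quad\text{for } x_d>0 .
\end{align*}

We claim that $w\le v+\phi$ in $C$, where $\phi=A\ep^{m'}(1+|x|^2)e^{A(t+1)}$ and $A$ is a large constant. This holds at $t=-1$, where $w=v$. It holds for $|x|=R$, where $w-v\le N\ep R$ and $\phi\ge A\ep R$. It also holds at a boundary point where $v=\Lambda$. At such a point $\Lambda\le L|z|$, and so
\[
w\le\tfrac12(\lambda_+^{-1}+\lambda_-^{-1})\Lambda\le v+N\ep^2(1+|x|).
\]
Suppose that the claim fails, and take $w_n$ from Lemma \ref{lem-smooth}. For small $\iota>0$ and large $n$, the function $w_n-\phi-\iota/(1-t)-v$ has a positive maximum over $C$, at a point where \eqref{test} applies. We have $|D\phi|\le2Ae^{2A}\ep\le1$ for small $\ep$, and $|D\phi|+x_d|D^2\phi|\le N\phi$. Therefore, at this point,
\[
-N\ep^{m'}(1+|x|)\le\cF[w_n-\phi-\iota/(1-t)]\le N\ep^{m'}(1+|x|^2)+1/n-(A-N)\phi .
\]
This is impossible for $A$ large and $n\to\infty$. The claim at $t=0$ gives \eqref{goal}.
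\end{proof}

\section{Equations with frozen coefficients}\label{sec-frozen}
\subsection{One-dimensional solutions}
\begin{lemma}\label{lem-1d}
Let $v=P\cdot z'+U(x_d)$ be a Lipschitz solution of $\cF[v]=0$ in $\{x_d>0\}$. Then $G_P$ has zeros. Either $U'\equiv p_-(P)$, or $U'\equiv p_+(P)$, or $U'$ decreases strictly from $p_+(P)$ at $0$ to $p_-(P)$ at $\infty$. If the state constraint condition holds at some boundary point, then $U'\equiv p_-(P)$.
\end{lemma}

\begin{proof}
The bounded function $q=U'$ solves $a^0_{dd}\,sq'(s)=G_P(q)$ on $(0,\infty)$, which is autonomous in $\log s$. So $q$ is constant or strictly monotone, and it tends to zeros of $G_P$ at both ends. Since $G_P<0$ exactly on $(p_-,p_+)$, the first assertion follows. If $q\not\equiv p_-$, then $q(0^+)=p_+>p_-$. For $\bar q\in(p_-,p_+)$, the test function $P\cdot z'+\bar qx_d$ then violates the state constraint condition.
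\end{proof}

\subsection{A quantitative strong maximum principle}
Let $P\in\bR^d$ and $\bar p\in\bR$ satisfy
\begin{equation}\label{pbar}
G_P(\bar p)\ge0,\qquad G_P'(\bar p)\le0 .
\end{equation}
For instance, one can take $\bar p=p_-(P)$. Let $v$ be Lipschitz with $\cF[v]\le0$, and let $w=P\cdot z'+\bar px_d-v$ and $b=DH_0(P',\bar p)$. By \eqref{H-cond},
\begin{equation}\label{w-ineq}
\cL w:=w_t+b\cdot Dw-x_da^0_{ij}D_{ij}w\ge M^{-1}|Dw|^m,\qquad |b|\le M,\quad b_d\le0,
\end{equation}
for some constant $M$.

\begin{lemma}\label{lem-smp}
Let $M\ge1$. Let $w\ge0$ be $M$-Lipschitz on $\overline{Q_8^+}$ and satisfy \eqref{w-ineq} classically in $Q_8^+$, with a constant vector $b$. Let $0<\ep\le\tau\le1$, $y\in\overline{B_1^+}$, and $\omega=(\tau,\omega')\in\bR^d$ with $|\omega'|\le2$. If $w(0,y)\ge\ep$, then
\[
w(\omega,0)\ge\exp(-N\tau/\ep^2),\qquad N=N(d,\nu,m,M).
\]
\end{lemma}

\begin{proof}
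Let $\kappa=\kappa(d,\nu,M)\le(4M)^{-2}$ be a small constant, to be fixed in Step 2.

\smallskip\noindent
{\bf Step 1.} Let $z_1=(t_1,x_1',\kappa\ep)$ with $|z_1'-\omega|\le\ep/2$, so that $\ep/2\le t_1\le2\tau$. There is a piecewise smooth curve $X:[0,t_1]\to\bR^d_+$ from $(y',y_d+\kappa\ep)$ to $(x_1',\kappa\ep)$ with
\[
\kappa\ep\le X_d\le2,\qquad |X'|\le3,\qquad |\dot X|\le N\ep^{-1}\sqrt{X_d}.
\]
To construct it, move vertically to height $1$ with $\sqrt{X_d}$ linear in $t$, then horizontally, and then vertically again. Put
\[
\varrho=\tfrac12\ep\sqrt{\kappa X_d}\le X_d/2,\qquad \psi=1-|x-X(t)|^2/\varrho(t)^2 .
\]
In the tube $\{\psi>0\}$, the quantities $|\dot X|/\varrho$, $|\dot\varrho|/\varrho$, $1/\varrho$, and $x_d/\varrho^2$ are at most $N\ep^{-2}$. Also, $x_d|D\psi|^2\ge\ep^{-2}(1-\psi)$. Hence
\[
\cL(\psi^2)\le\ep^{-2}\big(N\psi-2\nu(1-\psi)\big)\le N_1\ep^{-2}\psi^2
\]
for all sufficiently large $N_1$. At $t=0$, the tube lies within distance $2\ep\sqrt\kappa$ of $y$, so $w\ge\ep/2$ there. By the maximum principle, $w\ge\frac\ep2\exp(-N_1t/\ep^2)\psi^2$ in the tube. Thus
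\[
w(z_1)\ge\ep\mu,\qquad\text{where } \mu=\tfrac12\exp(-2N_1\tau/\ep^2).
\]
We can make $\mu$ as small as we wish by enlarging $N_1$.

\smallskip\noindent
{\bf Step 2.} The function $\tilde w(z)=\ep^{-1}w(\omega+\ep z)$ satisfies \eqref{w-ineq} in the box $E=\{|z'|\le1/2,\ 0\le x_d\le\kappa\}$, and $\tilde w\ge\mu$ on its top. Let $\gamma=1-\mu^m\ge3/4$, and
\[
\phi=\mu\big(x_d^\gamma+x_d^{5/4}-|z'|^2+\mu^{2m}\big),\qquad S=\mu\gamma x_d^{\gamma-1}.
\]
Then $|D\phi|\ge S\ge3\mu/4$. For small $\kappa$ and $\mu$, we have $\phi<0$ on $\{|z'|=1/2\}$ and $\phi<\mu$ on $\{x_d=\kappa\}$. Where $\phi>0$, we have $|z'|\le2x_d^{3/8}+\mu^m$. At such points, since $b_dD_d\phi\le0$,
\[
\cL\phi\le\mu\Big(Nx_d^{3/8}-\frac{5\nu}{16}x_d^{1/4}\Big)+N\mu^{m+1}+N(1-\gamma)S,
\]
with $N$ independent of $\kappa$. Fix $\kappa$ so small that the first term is nonpositive. The other two terms are at most $N\mu^mS\le N\mu S^m$. So, for small $\mu$,
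\[
\cL\phi<M^{-1}|D\phi|^m\quad\text{in } E\cap\{\phi>0,\ x_d>0\}.
\]
It follows that $\phi-\tilde w$ has no positive maximum in the interior of $E$. It has no maximum on $\{x_d=0\}$ either, because $D_d\phi=+\infty$ there and $\tilde w$ is Lipschitz. Therefore $\tilde w(0)\ge\phi(0)=\mu^{2m+1}$, which proves the lemma.
\end{proof}

\begin{remark}\label{rem-smp}
Translation and dilation give the following consequence. Let $w\ge0$ be Lipschitz and satisfy \eqref{w-ineq} in all of $\bR\times\bR^d_+$. If $w$ vanishes at a boundary point $(t_0,x_0',0)$, then $w=0$ for $t\le t_0$.
\end{remark}

\section{Regularity up to the boundary}\label{sec-proof}
\subsection{Proof of Theorem \ref{thm-mod}}
The following proposition is the heart of the paper. It complements Proposition \ref{prop-sc} with a lower bound on spatial second differences at one scale.

\begin{proposition}\label{prop-key}
There is $\ep_0>0$, depending only on $d,\nu,\theta,H,L$, with the following property. For every $z_0\in\overline{\Gamma_1}$ and $\ep\in(0,\ep_0)$, there is $r$ with $\exp(-\exp(N/\ep))\le r\le\ep^{1/\alpha}$ such that
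\begin{equation}\label{key}
u(z_0+rh)+u(z_0-rh)-2u(z_0)\ge-(6L+2)\,\ep r
\end{equation}
for all unit tangential vectors $h=(0,h')$.
\end{proposition}

\begin{proof}
Let $N_0\ge1$ be a constant to be chosen at the end, and set
\[
\delta=\exp(-N_0/\ep),\quad \rho=\delta^{-m-3},\quad k=\rho^3,\quad \sigma=k^{-4},\quad R=\exp(\delta^{-m-2}).
\]
In Steps 1--4, the constants $N$ do not depend on $N_0$. We take $\ep_0$ small whenever needed.

\smallskip\noindent
{\bf Step 1. Choice of the scale.} Let $I=[-2,2]^d$ and $\Theta(r)=\int_Iu_{z_0,r}(\omega,0)\,d\omega$, so that $|\Theta|\le N$. Let $n=\lceil k^4\rceil$ and $r_j=R^{-6/\alpha}k^{-2j}$. The sum of $\Theta(r_j)-\Theta(r_{j-1})$ over $1\le j\le n$ telescopes. Hence, for some $r=r_j$, the functions $v=u_{z_0,r}$ and $g=v(\cdot,0)$ satisfy
\begin{equation}\label{pigeon}
\int_I\big(g(\omega)-k^{-2}g(k^2\omega)\big)\,d\omega\le N\sigma .
\end{equation}
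Note that $r\le\ep^{1/\alpha}$ and $\log(1/r)\le\delta^{-N}=\exp(NN_0/\ep)$.

Since $r\le R^{-6/\alpha}$, the error terms in \eqref{frozen}, \eqref{test}, and the rescaled form of \eqref{sc} are at most $NR^{-2}\le\sigma$ on $\overline{Q_{R^2}^+}$. All points used below lie in this set. In particular, at each $z$ there is a vector $P$ with $|P|\le L$, which we call a \emph{supergradient}, such that
\begin{equation}\label{supergrad}
v(z+h)\le v(z)+P\cdot h+\sigma\quad\text{for tangential } h .
\end{equation}
Applying this at $z+s_1\omega$, where $\omega$ is tangential and $0<s_1<s_2$, we get
\begin{equation}\label{three}
v(z+s_1\omega)-v(z)\ge\frac{s_1}{s_2}\big(v(z+s_2\omega)-v(z)\big)-\sigma .
\end{equation}

\smallskip\noindent
{\bf Step 2. Choice of a ray.} Suppose that \eqref{key} fails for some $h$. Changing the sign of $h$ if necessary, we have $g(h)\le-(3L+1)\ep$. Let $B\subset I$ be the ball of radius $\ep$ centered at $(2\ep,h')$. Then $g\le-\ep$ on $B$.

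By \eqref{three}, the integrand in \eqref{pigeon} is at least $-\sigma$. So it exceeds $k^{-2}$ only on a set of measure at most $Nk^{-2}$. Next, let $\xi_1,\dots,\xi_d$ be the coordinate vectors of $\bR^d$ multiplied by $\sqrt d\,\rho$, and let
\[
J_i(\omega)=2g(k\omega)-g(k\omega+\xi_i)-g(k\omega-\xi_i)\ge-2\sigma .
\]
We have $J_i(\omega)=f_i(\omega-\xi_i/k)-f_i(\omega)$, where $f_i(\omega)=g(k\omega+\xi_i)-g(k\omega)$ is bounded by $N\rho$. Hence $\int_IJ_i\le N\rho^2/k=N/\rho$, and $J_i>1/2$ only on a set of measure at most $N/\rho$. These exceptional sets are much smaller than $B$. We can therefore fix $\omega\in B$ with
\[
g(\omega)-k^{-2}g(k^2\omega)\le k^{-2},\qquad J_i(\omega)\le1/2\quad\text{for all } i .
\]

Let $y=k\omega$, and let $P$ be a supergradient at the boundary point $y$. By \eqref{three}, both $k^{-1}g(y)$ and $k^{-2}g(k^2\omega)$ differ from $g(\omega)$ by at most $2k^{-2}$. Using \eqref{supergrad} at $y$ with the increments $-y$ and $(k^2-k)\omega$, we obtain
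\begin{equation}\label{touch}
|P\cdot\omega-g(\omega)|\le Nk^{-2}.
\end{equation}
Thus $|g(y)-P\cdot y|\le N/k$, and \eqref{supergrad} gives
\begin{equation}\label{plane}
g(z')\le P\cdot z'+N/k\quad\text{for } |z'|\le R^2 .
\end{equation}
For $z\in\overline{Q_8^+}$, inequality \eqref{three} with $s_1=k$ and $s_2=k^2$ gives
\begin{equation}\label{slide}
v(z+y)-v(z)\ge k^{-1}\big(g(k^2\omega)-16L\big)-\sigma\ge g(y)-N/k .
\end{equation}
Finally, set $\tilde v(z)=v(y+z)-g(y)-P\cdot z'$. On the boundary, $\tilde v\le\sigma$, and so $\tilde v(\pm\xi_i,0)\ge-1/2-\sigma$. The convex hull of the points $\pm\xi_i$ contains the ball of radius $\rho$. Applying \eqref{supergrad} at the points of this ball, and using $g(y)\le-k\ep+2/k$, we find
\begin{equation}\label{flat}
|\tilde v(z',0)|\le1\quad\text{and}\quad g(y+z')<0\qquad\text{for } |z'|\le\rho .
\end{equation}

\smallskip\noindent
{\bf Step 3. A linear upper bound.} Let $\bar p=p_-(P)$ if $G_P$ has a zero. Otherwise, let $\bar p$ be the minimum point of $G_P$. In both cases \eqref{pbar} holds, and $|\bar p|\le N$ by coercivity. We claim that
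\begin{equation}\label{upper}
v(z)\le P\cdot z'+\bar px_d+N\delta\quad\text{in } Q_8^+ .
\end{equation}

\noindent
{\bf Case I.} $G_P(\bar p+2\delta)\ge0$. Then $G_P(\bar p+2\delta)\ge G_P(\bar p)$, so $G_P'(\bar p+2\delta)\ge0$. By \eqref{H-cond}, $G_P(q)\ge\delta^m/N$ for all $q\ge\bar p+3\delta$. In the box $\{|z'|\le R^{5/3},\ 0\le x_d\le R\}$, consider
\[
\Phi=P\cdot z'+\delta+\frac{|z'|^2}{R^2}+\int_0^{x_d}\big(\bar p+3\delta+\delta^{m+1}\log(1+s)\big)\,ds .
\]
By \eqref{plane}, $v\le P\cdot z'+\delta+Lx_d$. Hence $v\le\Phi$ on the bottom of the box. The same holds on the lateral side, where $|z'|^2/R^2=R^{4/3}$, and on the top, where the integral is at least $R(\bar p+\delta^{-1}-1)$. At an interior maximum of $v-\Phi$, we would have $|D\Phi|\le L$ and
\[
\sigma\ge\cF[v]\ge\cF[\Phi]\ge\delta^m/N-NR^{-1/3}-N\delta^{m+1},
\]
which is false. So $v\le\Phi$ in the box, and \eqref{upper} follows.

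\smallskip\noindent
{\bf Case II.} $G_P(\bar p+2\delta)<0$. Then $G_P(\bar p)=0$. By \eqref{H-cond}, the slope $q=\bar p+\delta$ satisfies $G_P(q)\le-\delta^m/N$. We show that $v\le P\cdot z'+qx_d+\delta$ in $Q_8^+$.

Suppose that this fails at $z_1=(z_1',s)\in Q_8^+$. Then $\tilde v(z_1)\ge qs+\delta-N/k$ by \eqref{slide}. By \eqref{flat}, $|\tilde v|\le N$ for $|z'|\le\rho$ and $0\le x_d\le8$. So the supergradients of $\tilde v(\cdot,s)$ at points with $|z'|\le\rho/2$ have length at most $N/\rho$. Let $\rho_1=\delta^2\rho=\delta^{-m-1}$. Applying \eqref{supergrad} at the points $y+(z',s)$, we obtain
\[
\tilde v(z',s)\ge\tilde v(z_1)-N\rho_1/\rho-\sigma\ge qs+\delta/2\quad\text{for } |z'|\le\rho_1 .
\]
In the box $\{|z'|\le\rho_1,\ 0\le x_d\le s\}$, consider
\[
\phi=qx_d+\delta/4-A|z'|^2/\rho_1^2,
\]
where $A\le N$ is so large that $\phi<\tilde v$ on the lateral side. We also have $\phi<\tilde v$ on the top, whereas $\phi(0)>\tilde v(0)=0$. Thus $\tilde v-\phi$ has a local minimum at an interior point or at a point of the bottom. By \eqref{flat}, $v<0\le\Lambda$ on the translate of the bottom by $y$. So \eqref{test} applies in either case, and
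\[
-\sigma\le\cF[P\cdot z'+\phi]\le G_P(q)+N/\rho_1\le-\delta^m/N+N\delta^{m+1}.
\]
This is false, and \eqref{upper} is proved.

\smallskip\noindent
{\bf Step 4. Conclusion.} With the constant $N$ from \eqref{upper}, let
\[
w=P\cdot z'+\bar px_d-v+N\delta+\sigma(t+8).
\]
Then $w\ge0$ in $Q_8^+$. Since $\cF[v]\le\sigma$, the function $w$ satisfies \eqref{w-ineq} with $M\le N$. As \eqref{key} fails,
\[
w(h,0)+w(-h,0)\ge-g(h)-g(-h)\ge2\ep .
\]
So $w\ge\ep$ at one of these two points, both of which have $t=0$. The time component of $\omega$ lies in $[\ep,3\ep]$. Lemma \ref{lem-smp} now gives $w(\omega,0)\ge\exp(-N/\ep)$. On the other hand, \eqref{touch} gives $w(\omega,0)\le N\delta=N\exp(-N_0/\ep)$. This is a contradiction for $N_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mod}]
Let $z_0,\ep,r,h$ be as in Proposition \ref{prop-key}, and let $z\in Q^+_{\ep r}(z_0)$. We apply \eqref{sc} at $z$ with the increments $\pm rh$. Since $r^\alpha\le\ep$ and $u$ is Lipschitz,
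\[
\frac{u(z_0+rh)-u(z_0)}r-N\ep\le h'\cdot D_{x'}u(z)\le\frac{u(z_0)-u(z_0-rh)}r+N\ep .
\]
By \eqref{key}, this interval has length at most $N\ep$, and it does not depend on $z$. Since $\ep r\ge\exp(-\exp(N/\ep))$, it follows that
\begin{equation}\label{osc}
\operatorname*{osc}_{Q_s^+(z_0)}D_{x'}u\le\frac N{\log\log(1/s)}\quad\text{for small } s>0 .
\end{equation}
In particular, $D_{x'}u(\cdot,x_d)$ converges uniformly as $x_d\to0$, so $D_{x'}u$ exists on the boundary and is continuous up to it. To get \eqref{show}, we may assume that $\ell=|z-\tilde z|$ is small. If $x_d\ge\sqrt\ell$, we use \eqref{interior}. Otherwise, we use \eqref{osc} with $z_0=(z',0)$ and $s=3\sqrt\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-class}}
Let $p'=D_{x'}u(z_0)$; this term is absent if $d=1$. By \eqref{sc}, the function $u(\cdot,0)$ has a left time derivative $c_-$ and a right time derivative $c_+\le c_-$ at $z_0$. By Theorem \ref{thm-mod}, every blow-up with fixed center $z_0$ has the form
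\[
v=p'\cdot x'+V(t,x_d),\qquad V(t,0)=\min\{c_-t,c_+t\},
\]
and $V$ is concave in $t$.

\smallskip\noindent
{\bf Case I.} $c_->c_+$. Suppose first that $u(z_0)<0$, or that $u(z_0)=0$ and $c_+<0$. Note that $p'=0$ if $u(z_0)=0$, because $u\le0$ on $\Gamma_4$. In both situations, $v$ satisfies the state constraint condition for $t>0$. Since $V$ is concave in $t$ and $|V(t,x_d)-V(t,0)|\le Lx_d$, we have $c_+\le V_t\le c_-$. Hence $v(t+k,x)-c_+k$ increases, as $k\to\infty$, to a finite limit $P\cdot z'+U(x_d)$, where $P=(c_+,p')$ and $U(0)=0$. The limit is a solution and satisfies the state constraint condition. By Lemma \ref{lem-1d}, $U=p_-(P)x_d$. So
\[
w=P\cdot z'+p_-(P)x_d-v\ge0,
\]
and $w$ satisfies \eqref{w-ineq}. On the boundary, $w=0$ for $t>0$ and $w>0$ for $t<0$. This contradicts Remark \ref{rem-smp}.

Therefore $u(z_0)=0$, $p'=0$, $c_+=0$, and $c:=c_->0$. Now $v=V$ satisfies the state constraint condition for $t<0$. As before, $V(t-k,x_d)+ck$ increases to $ct+p_-(c,0)x_d$. The difference between this limit and $V$ is nonnegative, and it vanishes on the boundary for $t\le0$. By Remark \ref{rem-smp}, it vanishes for all $t\le0$. For $t>0$, $V$ solves $\cF[V]=0$ with zero boundary values and initial data $p_-(c,0)x_d$. This problem has at most one Lipschitz solution. Indeed, the difference of two such solutions solves a linear equation with bounded drift, for which $e^{Nt}(1+x_d^2)$ is a supersolution. So the blow-up is unique, and hence homogeneous of degree one. This is alternative (ii).

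\smallskip\noindent
{\bf Case II.} $c_-=c_+$. Then $u(\cdot,0)$ is differentiable at $z_0$ with gradient $P=(c_+,p')$. Every limit point of $D_{z'}u(z)$ as $z\to z_0$ satisfies \eqref{sc} at $z_0$, and so equals $P$. Thus $D_{z'}u$ is continuous at $z_0$.

Let $z_n\to z_0$ be interior points, and rescale at $(z_n',0)$ with $r_n$ equal to the height of $z_n$. Every resulting blow-up is of the type described in Lemma \ref{lem-1d}. Write $p_\pm=p_\pm(P)$. It follows that, as $z\to z_0$,
\begin{equation}\label{ode}
\operatorname{dist}\big(D_du(z),[p_-,p_+]\big)\to0,\qquad a^0_{dd}\,x_dD_{dd}u(z)-G_P(D_du(z))\to0 .
\end{equation}
If $u(z_0)<0$, it also follows that $D_du(z)\to p_-$.

Fix $\bar q\in(p_-,p_+)$. By \eqref{ode}, in a neighborhood of $z_0$,
\begin{equation}\label{cross}
D_du(z)=\bar q\quad\text{implies}\quad D_{dd}u(z)<0 .
\end{equation}
So $q(s)=D_du(z_0',s)$ crosses each such level at most once for small $s$. Hence $q(0^+)$ exists. It is a zero of $G_P$, since otherwise \eqref{ode} would make $q$ unbounded. Together with the continuity of $D_{z'}u$, this shows that $u$ is differentiable at $z_0$, with $D_du(z_0)\in\{p_-,p_+\}$.

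Finally, let $D_du(z_0)=p_+$. If $p_-=p_+$, then $D_du$ is continuous at $z_0$ by \eqref{ode}. Otherwise, given $\bar q\in(p_-,p_+)$, choose a small $s_0$ with $q(s_0)>\bar q$. Then $D_du(z',s_0)>\bar q$ for $z'$ near $z_0'$, and \eqref{cross} gives $D_du(z',s)>\bar q$ for all $s\in(0,s_0]$. Letting $\bar q\to p_+$, we conclude that $D_du(z)\to p_+$ as $z\to z_0$. This is alternative (i). \qed

\section{Optimality of the estimates}\label{sec-sharp}
We now prove Theorem \ref{thm-sharp}. In this section,
\[
\cF[v]=v_t+|Dv|^2-2-x_d\Delta v,
\]
and $N$ depends only on $d$. By translation and dilation, the preceding results apply in any half ball.

\subsection{A family of traveling waves}
For $\beta\in(0,1/2)$, let $\xi=t+\beta x_1$, $\kappa=\sqrt{1-\beta^2}$, and
\[
\ell=\xi-\kappa x_d,\qquad \Psi=\min\big\{\max\{\xi,-1\}-\kappa x_d,\ 2x_d\big\}.
\]
Note that $\cF[\ell]=0$, $\cF[2x_d]>0$, and $\cF[-1-\kappa x_d]<0$. Let $u=u^\beta$ be the supremum of all continuous viscosity subsolutions $w$ of $\cF=0$ in $\bR\times\bR^d_+$ with $w\le\Psi$. Then $-1-\kappa x_d\le u\le\Psi$.

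\begin{lemma}\label{lem-wave}
The function $u$ depends only on $(\xi,x_d)$, and $0\le u_t\le1$. For each $c\in(0,1)$, it extends to a solution in the sense of Definition \ref{def} in $\{\xi>-1+c,\ x_d\ge0\}$, with a Lipschitz constant depending only on $d$ and $c$.
\end{lemma}

\begin{proof}
The admissible class is invariant under the tangential translations that preserve $\xi$. For $h,\lambda>0$, it is also invariant under replacing $w$ by any of
\[
w(t-h,x),\qquad w(t+h,x)-h,\qquad \lambda^{-1}w(\lambda z)-|1-\lambda^{-1}| .
\]
Hence $u=u(\xi,x_d)$ is locally Lipschitz in $\{x_d>0\}$, with $0\le u_t\le1$ and $|\xi u_t+x_dD_du-u|\le1$. The last inequality gives
\begin{equation}\label{far}
x_d\,|D_du+\kappa|\le2+2|\xi| .
\end{equation}
In $\{\xi>-1\}$, the function $\Psi=\min\{\ell,2x_d\}$ is a supersolution. So Perron's method \cite{CIL} shows that $\cF[u]=0$ in $\{\xi>-1,\ x_d>0\}$, and $u$ is smooth there.

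Near the boundary we use Bernstein's argument, as in \cite{LL}. Let $W=|Du|^2$ and
\[
\cL=\partial_t+2Du\cdot D-x_d\Delta .
\]
Then $\cL W=2D_du\,\Delta u-2x_d|D^2u|^2$ and $x_d\Delta u\ge W-2$. Therefore
\[
x_d\,\cL W\le dW-d^{-1}(W-2)_+^2 .
\]
Take a point of height $s\le(1+\xi)/4$, and rescale so that $s=1$. Let $\eta$ be a cutoff function supported in the ball of radius $1/2$ about this point. At a positive maximum of $\eta^2W$ we get $\eta^2W^2\le N(\eta W^{3/2}+W+1)$, and so $\eta^2W\le N$. Thus $|Du|\le N$ where $x_d\le(1+\xi)/4$. Together with \eqref{far}, this proves the Lipschitz bound. Clearly $u\le0$ on the boundary.

Suppose that $\phi$ touches $u$ from below at a boundary point $z_1$ with $u(z_1)<0$ and $\cF[\phi](z_1)<0$. If $u(z_1)<\Psi(z_1)$, replace $u$ near $z_1$ by $\max\{u,\phi+\iota-|z-z_1|^2\}$ with small $\iota>0$. This is a larger admissible function, which is impossible. If $u(z_1)=\Psi(z_1)$, then $\phi$ touches $\ell$ from below. So $D_{z'}\phi=D_{z'}\ell$ and $D_d\phi\le-\kappa$ at $z_1$, which gives $\cF[\phi](z_1)\ge0$, again a contradiction.
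\end{proof}

Let $u^0(t,x_d)$ be any locally uniform limit of $u^\beta$ in $\{t>-1\}$ as $\beta\to0$. It is a solution, and $-1-x_d\le u^0\le t-x_d$. In particular, it satisfies the state constraint condition for $t<0$. For small $\iota>0$, the function
\[
\phi=t-x_d-\iota\big(x_d+5(t+1)-1/t\big)
\]
satisfies $\cF[\phi]<0$ on $\{-1<t<0,\ x_d\ge0\}$. Also, $\phi<u^0$ when $t$ is near $-1$ or $0$, and when $x_d$ is large. Hence $\phi\le u^0$. Letting $\iota\to0$, we get $u^0=t-x_d$ for $-1<t\le0$. As $u^0_t\ge0$, it follows that $u^0(t,0)=\min\{t,0\}$. After a dilation, this proves Theorem \ref{thm-sharp}(iii).

Since \eqref{sc} holds locally uniformly in $\beta$, we also conclude that, as $\beta\to0$,
\begin{equation}\label{top}
u^\beta(0)\to0,\qquad u^\beta_t\to1\ \text{ locally uniformly in } \{-1<t<0,\ x_d\ge0\}.
\end{equation}

\subsection{Persistence of the corner}
Let $u=u^\beta$ with $\beta$ small, and set
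\[
\xi_*=\sup\{\xi:u(\xi,0)<0\}\ge0,\qquad \xi_1=\min\{\xi_*,1/32\}.
\]
In $\{-1<\xi<\xi_*\}$, Theorem \ref{thm-class} shows that $\nabla u$ is continuous up to the boundary, and that
\begin{equation}\label{inward}
D_du=-\big(2-u_t-\beta^2u_t^2\big)^{1/2}\le-\kappa<-1/2\quad\text{on } \{x_d=0\}.
\end{equation}
The function $U=1-u_t\in[0,1]$ solves $\cL U=0$, with $\cL$ as in the proof of Lemma \ref{lem-wave}. By \eqref{inward}, $\cL(-\log x_d)=(-2D_du-1)/x_d\ge0$ near the boundary. So, in compact cylinders contained in this region, the maximum principle for $\cL$ holds with no condition on $\{x_d=0\}$. To see this, use the barrier $\iota(Ct+C-\log x_d)$ with $C$ large, and let $\iota\to0$.

Let $j_0\ge1$ be a constant to be chosen. For $j\ge0$, put $r_j=4^{-j}/16$, $A_j=\min\{j_0+j,1/\beta\}$, and
\[
E_j=\{\xi_1-4r_j\le\xi\le\xi_1-r_j,\ 0\le x_d\le A_jr_j\},\qquad M_j=\sup_{E_j}U .
\]
For $j\ge1$ and $z_0=(t_0,x_0)\in E_j$, consider the cylinder
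\[
\big\{t_0-4r_j\le t\le t_0,\quad \max_i|x_i-x_{0i}|\le A_jr_j/2,\quad x_d\ge0\big\}.
\]
Since $\beta A_j\le1$ and $A_j\le2A_{j-1}$, it lies in $\{-1/2<\xi\le\xi_1-r_j/2\}$, and its initial face lies in $E_{j-1}$. Define
\[
\Phi=2\sum_{i=1}^d\cosh\Big(\frac{x_i-x_{0i}}{24r_j}\Big)\exp\Big(\Big(N_1+\frac{A_j}{384}\Big)\frac{t-t_0+4r_j}{r_j}-\frac{A_j}{48}\Big).
\]
In the cylinder we have $|Du|\le N$ and $x_d\le3A_jr_j/2$. So $\cL\Phi\ge0$ for a large $N_1=N_1(d)$. Also, $\Phi\ge1$ on the lateral faces. The maximum principle gives $U(z_0)\le M_{j-1}+\Phi(z_0)$. Hence
\[
M_j\le M_{j-1}+N\exp(-A_j/96).
\]
Let $n=\lfloor\exp(1/(100\beta))\rfloor$. Summing, we obtain
\[
\max_{j\le n}M_j\le M_0+N\exp(-j_0/96)+Nn\exp(-1/(96\beta)).
\]
Fix $j_0$ so that the second term on the right is at most $1/4$. The other two terms tend to zero with $\beta$, by \eqref{top} and the choice of $n$. Therefore, for small $\beta$,
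\[
u_t(\xi,0)\ge1/2\quad\text{for } \xi_1-1/4\le\xi\le\xi_1-r_n .
\]
If $\xi_1=1/32$, this and \eqref{top} would give $u(\xi_1,0)>0$. So $\xi_1=\xi_*<1/32$, and $u(\xi,0)=0$ for $\xi\ge\xi_*$. Thus, at $x=0$,
\[
D_1u=\beta u_t\ge\beta/2\ \text{ at } t=\xi_*-r_n,\qquad D_1u=0\ \text{ at } t=\xi_*+r_n .
\]
The function $8u(z/8)$ is a solution in $Q_4^+$, with a Lipschitz constant independent of $\beta$. The two corresponding points lie in $\Gamma_1$, and their distance is $4^{-n}\le\exp(-n-1)$. This proves Theorem \ref{thm-sharp}(i).

\subsection{The jump of the normal derivative}
Keep $\beta>0$ small. Since $D_1u=\beta u_t$, there are no impact points. So $u$ is differentiable at every boundary point with $\xi>-1$. On the boundary, $D_du\le-\kappa$ for $\xi<\xi_*$ by \eqref{inward}. For $\xi\ge\xi_*$, the tangential gradient vanishes, and so $D_du=\pm\sqrt2$. To prove that $D_du$ is discontinuous, it thus suffices to find one boundary point where it is positive.

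As $\xi\to\infty$, $u$ increases to a Lipschitz solution $U_\infty(x_d)\ge-1-\kappa x_d$ with $U_\infty(0)=0$. Since $\kappa<\sqrt2$, Lemma \ref{lem-1d} gives $U_\infty=\sqrt2x_d$. Fix $R$ so large that $\phi=x_d-|z'-z_0'|^2/R^2$ satisfies $\cF[\phi]<0$ in the box $\{|z'-z_0'|\le R,\ 0\le x_d\le1\}$. If $\xi$ is large enough at $z_0'$, then $u\ge\sqrt2x_d-1/4$ in this box, and $u=0$ on its bottom. So $\phi\le u$ on the boundary of the box, and hence inside. This gives $D_du(z_0',0)\ge1$. After translating a point of discontinuity to the origin and dilating, we obtain Theorem \ref{thm-sharp}(ii). \qed

\appendix
\section{Proof of Lemma \ref{lem-smooth}}\label{app}
Let $w^\delta$ be the mollification of $w$ in the variable $z'$ at scale $\delta$. Then $|Dw^\delta|\le L$ and $|DD_{x'}w^\delta|\le N/\delta$. Fix $\chi\in C_0^\infty((1,2))$ with $\chi\ge0$ and $\int\chi=1$. For small $\iota>0$, let
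\[
\mu(s)=\frac\iota s\,\chi\Big(\iota\log\frac1s\Big).
\]
This is a smooth probability density with compact support in $(0,\iota)$, and $\int|(s\mu)'|\,ds\le N\iota$. The function
\[
\tilde w(z)=\int_0^\iota w^\delta(z',x_d+s)\,\mu(s)\,ds
\]
is smooth up to $\{x_d=0\}$ and satisfies $|D\tilde w|\le L$. On compact subsets of $O$, it tends uniformly to $w$ as $\delta,\iota\to0$. By Jensen's inequality and the continuity of $f$,
\[
\cF[\tilde w](z)\le f(z)+o(1)+\int_0^\iota s\,a^0_{ij}D_{ij}w^\delta(z',x_d+s)\,\mu(s)\,ds,
\]
uniformly on compact sets. The terms with $(i,j)\ne(d,d)$ contribute at most $N\iota/\delta$. After an integration by parts, the remaining term is
\[
-a^0_{dd}\int_0^\iota(s\mu)'\,D_dw^\delta(z',x_d+s)\,ds\le N\iota .
\]
Taking $\iota=\delta^2$ and $\delta$ small completes the proof. \qed

\end{document}
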